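\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{OP}[proposition]{Open Problem}
\numberwithin{equation}{section}

\title[Existence and uniqueness with $L^2$ initial data]{On existence and
uniqueness for stochastic reaction-diffusion equations with $L^2$ initial
data and an $L\log L$ drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

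\begin{document}

\begin{abstract}
Foondun, Khoshnevisan, and Nualart have stated a well-posedness theorem for
the stochastic heat equation on $[0,1]$ with $L^2$ initial data, a bounded
Lipschitz diffusion coefficient, and a locally Lipschitz drift of $L\log L$
growth. We give a short proof of all of its existence and regularity
assertions, under the same hypotheses and with stronger conclusions.
Its uniqueness assertion is false as stated, as we show by an example.
We prove that assertion under a condition on the drift that is much weaker
than the one their argument uses, and also, with no extra condition on the
drift, when the noise is nondegenerate.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the stochastic heat equation
\begin{equation}\label{SHE}
 \partial_t u(t,x)=\tfrac12\partial_x^2u(t,x)+b(u(t,x))
 +\sigma(u(t,x))\dot W(t,x)
\end{equation}
on $(0,\infty)\times(0,1)$, with $u(t,0)=u(t,1)=0$ and a nonrandom initial
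function $u_0\in L^2[0,1]$. Here $\dot W$ is a space-time white noise on a
filtered probability space that satisfies the usual conditions.

\begin{assumption}\label{A}
$\sigma$ is bounded and Lipschitz, $b$ is locally Lipschitz, and
$b(z)=O(|z|\log|z|)$ as $|z|\to\infty$.
\end{assumption}

Dalang, Khoshnevisan, and Zhang \cite{DKZ} showed that $L^2$-valued solutions
cannot explode under this assumption, and asked whether such solutions exist.
The obstacle is that $u$ may be unbounded near $t=0$, so one cannot stop it
when it first leaves a bounded set. Foondun, Khoshnevisan, and Nualart
\cite[Theorem 1.3]{FKN} address that question, and their theorem is our subject.

Write $G_t(x,y)=2\sum_{n\ge1}\sin(n\pi x)\sin(n\pi y)\e^{-n^2\pi^2t/2}$ for
the Dirichlet heat kernel and $\cG_t$ for its semigroup, and set
\begin{align*}
 \cL_f(t,x)&=\int_0^t\!\int_0^1G_{t-s}(x,y)f(s,y)\,\d y\,\d s,\\
 \cW_X(t,x)&=\int_0^t\!\int_0^1G_{t-s}(x,y)X(s,y)\,W(\d s\,\d y).
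\end{align*}
As in \cite{FKN}, a \emph{random-field solution} is a predictable field $u$
such that, for each $(t,x)$, almost surely $\cL_{|b(u)|}(t,x)<\infty$ and
\begin{equation}\label{mild}
 u(t,x)=(\cG_tu_0)(x)+\cL_{b(u)}(t,x)+\cW_{\sigma(u)}(t,x).
\end{equation}
Let $\lip_r(b)$ be the Lipschitz constant of $b$ on $[-r,r]$.

\begin{theorem}\label{th:main}
Let $u_0\in L^2[0,1]$. Under Assumption \ref{A}, equation \eqref{SHE} has a
random-field solution $u$ on $(0,\infty)\times[0,1]$ with these properties.
\begin{enumerate}
\item $u$ is a.s.\ continuous on $(0,\infty)\times[0,1]$.
\item For each $p\in(0,2)$ there is a nonrandom $t_0=t_0(b,p)\in(0,1]$ such that
\[
 \E\exp\Big\{\gamma\sup_{t\in(0,t_0]}\big(t^{1/4}\|u(t)\|_\infty\big)^p\Big\}
 <\infty\qquad\text{for every }\gamma>0.
\]
In particular, $t^\alpha\|u(t)\|_\infty\to0$ a.s.\ as $t\downarrow0$ whenever
$\alpha>\frac14$.
\item $\|u(t)-u_0\|_{L^2}\to0$ a.s.\ as $t\downarrow0$.
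\end{enumerate}
Assume in addition that
\[
 \textup{(a)}\quad\int_1^\infty r^{-5}\,\lip_r(b)\,\d r<\infty,
 \qquad\text{or}\qquad
 \textup{(b)}\quad\inf_{z\in\R}|\sigma(z)|>0 .
\]
Let $T>0$, and let $v$ be a continuous random-field solution on $(0,T]$ with
$\sup_{s\le T}s^\alpha\|v(s)\|_\infty<\infty$ a.s.\ for some $\alpha>\frac14$.
Then $\P\{u(t)=v(t)\ \forall t\in(0,T]\}=1$.
\end{theorem}

With $p=2/3$, items (1)--(3) contain the corresponding items of
\cite[Theorem 1.3]{FKN}. That theorem, however, claims uniqueness without
(a) or (b). We do not prove that claim, because it is false.

\begin{theorem}\label{th:ex}
Let $\sigma\equiv0$. There exist $u_0\in L^2[0,1]$ and a function $b$, with
$0\le b(z)\le|z|$ and $\lip_r(b)=O(r^{22})$ as $r\to\infty$, for which
\eqref{SHE} has two solutions that satisfy \textup{(1)--(3)} and do not
coincide on any time interval $(0,t_0]$.
\end{theorem}

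The discrepancy originates in Step 2 of \cite[\S7]{FKN}. There $b$ is
truncated at height $N/t^\alpha$, and the truncated drift is treated under
\cite[Assumption 6.1]{FKN}. That requires $\lip_r(b)=O(\log r)$, which does
not follow from Assumption \ref{A}. Condition (a) holds as soon as
$\lip_r(b)=O(r^q)$ for some $q<4$, so it covers every drift to which that
argument applies.

\begin{OP}
What is the supremum of the exponents $q$ for which Assumption \ref{A} and
$\lip_r(b)=O(r^q)$ together imply uniqueness? By the two theorems it lies in
$[4,22]$.
\end{OP}

We turn to related work. For bounded initial data, the relation between
blowup and the growth of $b$ is studied in \cite{BG,DKZ,FN}. For $L^2$ data,
Shang and Zhang \cite{SZ} treat noise that depends only on time.
Shang, Wang, and Zhang \cite{SWZ} treat space-time white noise and allow
$\sigma$ to grow sublinearly. They construct probabilistically weak solutions
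for continuous drifts of $L\log L$ growth, and prove pathwise uniqueness under
a log-Lipschitz condition that neither implies nor follows from (a).
Agresti, Germ, and Veraar \cite{AGV} use maximal regularity to reach initial
data in critical spaces, for coefficients whose local Lipschitz constants grow
polynomially. The exponent $4$ above is the scaling-critical one for $L^2$.

Our proof of Theorem \ref{th:main} starts from the observation that the
singularity at $t=0$ is harmless path by path. Since $\sigma$ is bounded, the
stochastic integral is bounded by a sub-Gaussian random variable, and then
$\|u(t)\|_\infty$ is controlled by a scalar differential inequality with an
integrable coefficient. That bound uses only the growth of $b$, so $u$ can be
obtained as a monotone limit of classical solutions. We need none of the
weighted moment norms, weighted kernel estimates, time-dependent truncations,
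or stability estimates of \cite{FKN}, and no compactness argument.

Several ingredients are borrowed. Weighting the supremum norm by a power of
$t$ is central to \cite{FKN} and is classical for the deterministic equation
\cite{We,BC}. A pathwise logarithmic Gronwall inequality is applied to the
$L^2$ norm in \cite{SWZ}. Monotone approximation of the drift in two indices,
and the use of Girsanov's theorem in case (b), come from Gy\"ongy and Pardoux
\cite{GP} and Bally, Gy\"ongy, and Pardoux \cite{BGP}. Laister and
Sier\.z\k{e}ga \cite{LS} use an integral condition similar to (a) for
deterministic equations in $L^1$.

In \S2 we record the classical facts that we use, and \S3 contains the
pathwise bound. Theorem \ref{th:main} is proved in \S4. Theorem \ref{th:ex}
is proved in \S5, and plays no role in the earlier sections.

Throughout, $\|\cdot\|_\infty$ is the supremum norm on $[0,1]$. We fix $K>0$
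such that
\begin{equation}\label{B}
 |b(z)|\le B(|z|),\qquad\text{where } B(r)=K(\e+r)\log(\e+r),
\end{equation}
and we define
\[
 \rho(t)=\max(1,t^{-1/4}),\qquad
 \kappa(t)=\exp\Big(K\int_0^t\rho(s)^2\,\d s\Big).
\]
Note that $\kappa$ is finite and increasing, and $\kappa(0+)=1$.

\section{Some preliminary facts}

The kernel $G$ is the transition density of Brownian motion killed at
$\{0,1\}$. Hence $G\ge0$, $\int_0^1G_t(x,y)\,\d y\le1$, and
$\int_0^1G_t(x,y)^2\,\d y=G_{2t}(x,x)\le t^{-1/2}$. Consequently
\begin{equation}\label{heat}
 \|\cG_tu_0\|_\infty\le\rho(t)\|u_0\|_{L^2},\qquad
 \|\cL_f(t)\|_\infty\le\int_0^t\|f(s)\|_\infty\,\d s .
\end{equation}
If $\|f(\cdot)\|_\infty$ is dominated by an integrable function on $(0,T]$,
then $\cL_f$ is continuous on $[0,T]\times[0,1]$. This follows from dominated
convergence in $s$, because
$(t,x)\mapsto\mathbf 1_{\{s<t\}}(\cG_{t-s}f(s))(x)$ is continuous off the line
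$t=s$.

\begin{lemma}\label{lem:W}
Given $M,T>0$ there is $c>0$ with the following property. If $X$ is
predictable and $|X|\le M$, then $\cW_X$ has a continuous version on
$[0,T]\times[0,1]$, and $\E\exp(c\sup_{[0,T]\times[0,1]}|\cW_X|^2)\le2$.
\end{lemma}

\begin{proof}
Put $G_r=0$ for $r\le0$. The increment $\cW_X(t,x)-\cW_X(t',x')$ is the
terminal value of a continuous martingale with quadratic variation at most
\[
 M^2\int_0^T\!\!\int_0^1[G_{t-s}(x,y)-G_{t'-s}(x',y)]^2\,\d y\,\d s
 \le CM^2\big(|t-t'|^{1/2}+|x-x'|\big);
\]
see \cite[Lemma B.2.1]{DS}. Let
$\|Y\|_{\psi_2}=\inf\{r>0:\E\exp(Y^2/r^2)\le2\}$. By the exponential
martingale inequality, the $\psi_2$-norm of the increment is at most the
distance $C'M(|t-t'|^{1/4}+|x-x'|^{1/2})$. Kolmogorov's theorem gives
continuity. Dudley's inequality \cite[Corollary 2.2.5]{VW} bounds the
$\psi_2$-norm of the largest increment by a universal multiple of
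$\int_0^{\mathrm{diam}}\sqrt{\log(1+\mathscr N(\varepsilon))}\,\d\varepsilon$,
where $\mathscr N$ is the covering number for that distance. This integral is
finite and depends only on $(M,T)$. Finally, $\cW_X(0,x)=0$.
\end{proof}

We also use the classical theory of Lipschitz coefficients and continuous
data. See \cite{Wa,DS} for existence, and \cite{Ko,DP,GM,DS} for comparison.

\begin{proposition}\label{pr:lip}
Suppose that $b$ and $\sigma$ are globally Lipschitz, and that
$u_0\in C[0,1]$ vanishes at $0$ and $1$. Then \eqref{SHE} has a unique solution
$u$ that is continuous on $[0,\infty)\times[0,1]$, and it is adapted to the
filtration of the noise. If $(\tilde b,\tilde u_0)$ is another such pair, with
$b\le\tilde b$ and $u_0\le\tilde u_0$, then a.s.\ $u\le\tilde u$ everywhere.
\end{proposition}

\section{A pathwise a priori bound}

In this section $v$ is a continuous random-field solution on $(0,T]$. We use
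nothing about the drift except \eqref{B}. Define
\[
 R=\e+\|u_0\|_{L^2}+\sup_{[0,T]\times[0,1]}|\cW_{\sigma(v)}| .
\]

\begin{proposition}\label{pr:bound}
If $\sup_{s\le T}s^{1/4}\|v(s)\|_\infty<\infty$ a.s., then almost surely
\[
 \|v(t)\|_\infty\le\rho(t)R^{\kappa(t)}\qquad\text{for all }t\in(0,T].
\]
\end{proposition}

\begin{proof}
Let $h(t)=\|v(t)\|_\infty$. Since $B(h)$ is integrable, every term in
\eqref{mild} is continuous, so a.s.\ \eqref{mild} holds at all points at once.
Put $\phi(t)=R+\int_0^tB(h(s))\,\d s$. Then $\e+h\le\rho\phi$ by \eqref{heat}.
Because $\log\phi\ge1$ and $1+\log\rho\le\rho$,
\[
 \phi'=B(h)\le K\rho\phi\log(\rho\phi)\le K\rho^2\phi\log\phi .
\]
Thus $(\log\log\phi)'\le K\rho^2$, and integration gives
$\phi(t)\le R^{\kappa(t)}$.
\end{proof}

The next lemma is needed only for uniqueness, where $\alpha$ may be large.

\begin{lemma}\label{lem:alpha}
If $\sup_{s\le T}s^\alpha\|v(s)\|_\infty<\infty$ a.s.\ for some $\alpha>0$,
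then the same is true with $\alpha=\frac14$.
\end{lemma}

\begin{proof}
Let $I=\cL_{|b(v)|}$. By Fubini's theorem, almost surely, $I<\infty$ and
$\e+|v|\le R\rho+I$ at almost every $(t,x)$. Fix such an outcome. The function
$k(s)=K\log(\e+\|v(s)\|_\infty)$ is $O(\log(1/s))$ near $0$, and
$|b(v)|\le k\,(R\rho+I)$ a.e. The semigroup property gives
$\cG_{t-s}I(s)\le I(t)$ for $s<t$. Therefore
\[
 I(t,x)\le R\int_0^tk(s)\rho(s)\,\d s+I(t,x)\int_0^tk(s)\,\d s .
\]
For small $t$ both integrals are at most $\frac12$, so $I(t,x)\le R$ wherever
it is finite. Hence, for small $t$, $|v|\le2R\rho$ almost everywhere, and then
everywhere by continuity.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\textbf{Step 1: A monotone limit.}
For $j\ge1$ let $b_j(z)=b(\max(-j,\min(z,j)))$, and choose $f_j\in C[0,1]$,
vanishing at $0$ and $1$, with $\|f_j-u_0\|_{L^2}\le2^{-j}$. For $n\ge m\ge1$ put
\[
 b_{m,n}=\max_{m\le j\le n}b_j,\qquad f_{m,n}=\max_{m\le j\le n}f_j .
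\]
Each $b_{m,n}$ is globally Lipschitz, satisfies \eqref{B}, and equals $b$ on
$[-m,m]$. Also $\|f_{m,n}-u_0\|_{L^2}\le2^{1-m}$. Let $u_{m,n}$ be the solution
with drift $b_{m,n}$ and initial function $f_{m,n}$.

Both families increase with $n$ and decrease with $m$. By Proposition
\ref{pr:lip}, so does $u_{m,n}$. Hence, almost surely, the limits
\[
 u_m=\lim_{n\to\infty}u_{m,n},\qquad u=\lim_{m\to\infty}u_m
\]
exist in $[-\infty,\infty]$ at every point. They are predictable and adapted to
the filtration of the noise.

Fix $T>0$. Proposition \ref{pr:bound} and Lemma \ref{lem:W} show that
$|u_{m,n}|\le\rho Y_{m,n}$ on $(0,T]\times[0,1]$, for random variables with
$\sup_{m,n}\E Y_{m,n}^4<\infty$. Therefore $|u_m|\le\rho Y_m$ and
$|u|\le\rho Y$, where $Y_m=\liminf_nY_{m,n}$ and $Y=\liminf_mY_m$. By Fatou's
lemma, $Y_m$ and $Y$ obey the same moment bound.

\medskip
\textbf{Step 2: The limit is a solution.}
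On any bounded interval, $b_{m,n}$ does not depend on $n$ once $n$ is large,
and it equals $b$ once $m$ is large. So at each $(s,y)$ with $s\le T$,
\[
 \lim_m\lim_nb_{m,n}(u_{m,n}(s,y))=b(u(s,y))\qquad\text{a.s.}
\]
Since $B(r)\le K(\e+r)^2$, Step 1 bounds the $L^2(\Omega)$-norms of all these
variables by $C_T\rho(s)^2$. Hence both limits hold in $L^1(\Omega)$. As
$\rho^2$ is integrable on $(0,T]$, dominated convergence gives
\[
 \lim_m\lim_n\cL_{b_{m,n}(u_{m,n})}(t,x)=\cL_{b(u)}(t,x)
 \qquad\text{in }L^1(\Omega).
\]
Since $\sigma$ is bounded and continuous, the Walsh isometry and dominated
convergence give $\lim_m\lim_n\cW_{\sigma(u_{m,n})}(t,x)=\cW_{\sigma(u)}(t,x)$
in $L^2(\Omega)$. Finally,
$\|\cG_t(f_{m,n}-u_0)\|_\infty\le2^{1-m}\rho(t)$. Thus $u$ satisfies
\eqref{mild}.

\medskip
\textbf{Step 3: Properties (1)--(3).}
We have $|b(u)|\le K(\e+Y)^2\rho^2$. So by \S2, $\cL_{b(u)}$ and
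$\cW_{\sigma(u)}$ are continuous on $[0,T]\times[0,1]$ and vanish at $t=0$.
Replace $u$ by the right-hand side of \eqref{mild}. This is a modification of
$u$, so neither integral changes. Since $T$ is arbitrary, (1) follows.

Moreover, $\|u(t)-\cG_tu_0\|_\infty\to0$ a.s.\ as $t\downarrow0$. This implies
(3), because $\cG_tu_0\to u_0$ in $L^2[0,1]$. It also shows that Proposition
\ref{pr:bound} applies to $u$, and we apply it with $T=1$. Choose
$t_0\in(0,1]$ with $p\kappa(t_0)<2$. Then
\[
 \sup_{t\le t_0}\big(t^{1/4}\|u(t)\|_\infty\big)^p\le R^{p\kappa(t_0)},
\]
and $R$ is sub-Gaussian by Lemma \ref{lem:W}. This proves (2).

\medskip
\textbf{Step 4: Uniqueness under (a).}
Fix $N\ge1$, and let $\chi(t)$ be the indicator of the event that
$\|u(s)\|_\infty$ and $\|v(s)\|_\infty$ are at most $N\rho(s)$ for all
$s\in(0,t]$. The process $\chi$ is adapted, nonincreasing, and
left-continuous. By Lemma \ref{lem:alpha}, $\P\{\chi(T)=1\}\to1$ as
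$N\to\infty$. It therefore suffices to show that $D=\chi\,(u-v)$ vanishes.

By the local property of stochastic integrals,
\[
 D=\chi\,\big[\cL_{\chi(b(u)-b(v))}+\cW_{\chi(\sigma(u)-\sigma(v))}\big].
\]
Since $B(N\rho)$ is integrable and $\sigma$ is bounded, it follows that
$H(t)=\sup_{s\le t}\sup_x\|D(s,x)\|_{L^2(\Omega)}$ is finite. Let
$\ell(s)=\lip_{N\rho(s)}(b)$. This function is integrable on $(0,T]$, because
\[
 \int_0^1\ell(s)\,\d s=4N^4\int_N^\infty r^{-5}\lip_r(b)\,\d r<\infty .
\]
Suppose that $D=0$ up to some time $a\ge0$. For $a+\varepsilon\le T$,
Minkowski's inequality and the Walsh isometry give
\[
 H(a+\varepsilon)\le\Big(\int_a^{a+\varepsilon}\ell(s)\,\d s
 +\sqrt2\,\lip(\sigma)\,\varepsilon^{1/4}\Big)H(a+\varepsilon).
\]
The factor in parentheses is less than $1$ for all small $\varepsilon$,
uniformly in $a$. Starting from $a=0$, we obtain $H(T)=0$ in finitely many
steps. By continuity, $u=v$ on $(0,T]\times[0,1]$ a.s.

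\medskip
\textbf{Step 5: Uniqueness under (b).}
Let $\theta=b/\sigma$ and $A_t(v)=\int_0^t\!\int_0^1\theta(v(s,y))^2\,\d y\,\d s$.
By Lemma \ref{lem:alpha} and \eqref{B}, $A_T(v)<\infty$ a.s. Fix $N\ge1$, and
now let $\chi(t)=\mathbf 1\{A_t(v)<N\}$. Since $\iint\chi\theta(v)^2\le N$,
Girsanov's theorem shows that
$\widetilde W(\d s\,\d y)=W(\d s\,\d y)+\chi\theta(v)\,\d s\,\d y$ is a white
noise on $[0,T]\times[0,1]$ under an equivalent probability $\Q$, and that
\[
 \frac{\d\P}{\d\Q}=\exp\Big(\iint\chi\theta(v)\,\d\widetilde W
 -\frac12\iint\chi\theta(v)^2\Big).
\]
Let $z$ be the solution that Steps 1--3 provide for zero drift and noise
$\widetilde W$. It is a measurable function of $\widetilde W$. While $\chi=1$,
the field $v$ solves the same equation as $z$, so the estimate of Step 4, with
$\ell=0$, gives $\chi\,(v-z)=0$. In particular $A(v)$ and $A(z)$ reach $N$ at
the same time, and so $\chi(t)=\mathbf 1\{A_t(z)<N\}$.

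Thus $\chi$, $\chi v$, $W$, and $\d\P/\d\Q$ are measurable functions of
$\widetilde W$, and these functions do not depend on the choice of $v$. Hence
neither does the $\P$-law of $(\chi(T)v,W)$. Letting $N\to\infty$, we find that
$(v,W)$ and $(u,W)$ have the same law. Since $u$ is a measurable function of
$W$, $v$ is the same function of $W$. \qed

\section{Proof of Theorem \ref{th:ex}}

The initial function will be a tower of plateaus of heights $a_n\to\infty$,
and $b$ will switch on just above each $a_n$. If the reaction ignites on
plateau $n+1$, it releases enough heat to ignite plateau $n$. If it does not,
plateau $n$ does not ignite either. Since there is no highest plateau, both
scenarios can occur.

Let $\lambda_{n+1}=\lambda_n^5$. Below, $C$ and $\eta$ are positive absolute
constants, and $\lambda_1$ is taken so large that the stated inequalities hold
for all $n\ge1$. Define
\begin{gather*}
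 c_n=\lambda_n^4,\qquad w_n=\lambda_n^{-9},\qquad
 s_n=\lambda_n^{-19},\qquad \tau_n=\lambda_n^{-17},\\
 a_n=c_1+\dots+c_n\le2c_n,\qquad \delta_n=3c_n\tau_{n+1},\\
 \Gamma_n=\big\{(t,x):\ \tau_{n+1}\le t\le s_n,\ |x-\tfrac12|\le\sqrt t\,\big\}.
\end{gather*}
Note that $\tau_{n+1}<s_n<\tau_n/2$.

\medskip
\textbf{Step 1: The initial function.}
We use the Prouhet--Thue--Morse construction. Let
$\psi_0=\mathbf 1_{[-1,1)}$, $\psi_k(x)=\psi_{k-1}(x)-\psi_{k-1}(x-2^k)$, and
$\psi=\psi_{47}$. At each stage the two terms are nonzero on disjoint sets. So
$|\psi|\le1$, $\psi=1$ on $[-1,1)$, and $\psi$ has compact support. Being a
$47$-fold difference, $\psi$ satisfies $|\int\psi g|\le C\sup|g^{(47)}|$ for
smooth $g$. Put
\[
 \varphi_n(x)=\psi\big((x-\tfrac12)/w_n\big),\qquad
 u_0=\sum_{n\ge1}c_n\varphi_n,\qquad U(t,x)=(\cG_tu_0)(x).
\]
The series converges in $L^2[0,1]$ because
$\|c_n\varphi_n\|_{L^2}=C\lambda_n^{-1/2}$. We claim that
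\begin{equation}\label{U}
 U\le a_n+\tau_{n+1}\ \text{ for }t\ge\tau_{n+1},\qquad
 U\ge a_n-2t\ \text{ on }\Gamma_n .
\end{equation}

The sine series gives $|\partial_y^{47}G_t(x,y)|\le Ct^{-24}$. Hence
$c_j|\cG_t\varphi_j|\le Cc_j(w_j^2/t)^{24}\le C\lambda_j^{-20}$ for
$t\ge\tau_j$. So when $t\ge\tau_{n+1}$, the terms with $j>n$ contribute at most
$\tau_{n+1}$ to $|U|$.

The sum of the first $n$ terms of $u_0$ is bounded in modulus by $a_n$, which
proves the first half of \eqref{U}. That sum equals $a_n$ on the interval
$|y-\frac12|<w_n$. If $(t,x)\in\Gamma_n$, then $|x-\frac12|\le w_n/2$, and
Brownian motion started at $x$ leaves this interval by time $t$ with
probability at most $C(t/w_n^2)^{24}\le Ct\lambda_n^{-5}$. So the first $n$
terms contribute at least $a_n-2Ca_nt\lambda_n^{-5}\ge a_n-t$ to $U(t,x)$.
This proves the second half.

\medskip
\textbf{Step 2: The drift, and solutions from subsolutions.}
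Let $b$ be the continuous function that equals $c_n$ on
$[a_n+2\delta_n,a_n+2]$, vanishes outside
$\bigcup_n(a_n+\delta_n,a_n+3)$, and is linear on each remaining interval.
Then $0\le b(z)\le|z|$. Also $\lip_r(b)=O(r^{22})$, since
$c_n/\delta_n=\lambda_n^{85}/3\le a_n^{22}$.

Suppose that $F\ge0$, that $\int_0^\infty\|F(s)\|_\infty\,\d s<\infty$, and that
\begin{equation}\label{sub}
 V=U+\cL_F\qquad\text{satisfies}\qquad F\le b(V).
\end{equation}
Let $v_N$ equal $V$ up to time $\tau_N$, and solve
$\partial_tv_N=\frac12\partial_x^2v_N+b(v_N)$ afterwards, with zero boundary
values. This problem has bounded data and a locally Lipschitz drift of linear
growth, so it has a unique global solution. By \eqref{sub}, $V$ is a
subsolution. The comparison principle for bounded solutions therefore gives
$V\le v_N\le v_{N+1}$.

We have $v_N=U+\cL_{F_N}$, where $F_N=F$ for $t\le\tau_N$ and $F_N=b(v_N)$ for
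$t>\tau_N$. Since $0\le F_N\le|v_N|$, \eqref{heat} and Gronwall's lemma give
$|v_N|\le C_T\rho$ on $(0,T]\times[0,1]$, uniformly in $N$. By dominated
convergence, $v=\lim_Nv_N$ solves $v=U+\cL_{b(v)}$, and $v\ge V$. As in Step 3
of \S4, $v$ satisfies (1)--(3). We apply this construction twice.

\medskip
\textbf{Step 3: A small solution.}
Take $F=0$ and call the resulting solution $u^-$. We show by downward
induction on $n\in\{1,\dots,N-1\}$ that
\begin{equation}\label{small}
 v_N\le a_n+\delta_n\qquad\text{for }t\ge\tau_{n+1}.
\end{equation}
Assume \eqref{small} for all indices $j$ with $n<j<N$; this is vacuous when
$n=N-1$. For those $j$ we have $F_N\le c_{j-1}$ during $(\tau_{j+1},\tau_j]$,
because $b\le c_{j-1}$ on $(-\infty,a_j+\delta_j]$. Also $F_N=0$ up to time
$\tau_N$. So by \eqref{U},
\[
 v_N(\tau_{n+1},x)\le a_n+\tau_{n+1}+\sum_{j>n}c_{j-1}\tau_j
 \le a_n+3c_n\tau_{n+1}=a_n+\delta_n .
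\]
The constant $a_n+\delta_n$ is a positive zero of $b$, hence a supersolution,
and so the bound persists at all later times. This proves \eqref{small}. Letting
$N\to\infty$, we find that $u^-\le a_n+\delta_n$ on $\Gamma_n$ for every $n$.

\medskip
\textbf{Step 4: A large solution.}
Take $F=\sum_nc_n\mathbf 1_{\Gamma_n}$, so that
$\int_0^\infty\|F(s)\|_\infty\,\d s\le\sum_nc_ns_n\le1$. We claim that
\begin{equation}\label{large}
 a_n+2\delta_n\le V\le a_n+2\qquad\text{on }\Gamma_n .
\end{equation}
The upper bound follows from \eqref{U}, since $\cL_F\le1$.

For the lower bound, fix $(t,x)\in\Gamma_n$. If $s\le t/2$ and $F(s,y)>0$, then
$x$ and $y$ both lie within $\sqrt t$ of $\frac12$. As $t\le s_1$ is small, the
method of images gives $G_{t-s}(x,y)\ge\eta t^{-1/2}$. All of $\Gamma_{n+1}$
lies before time $t/2$, and its area is at least $s_{n+1}^{3/2}$. Moreover,
$c_{n+1}s_{n+1}^{3/2}=\lambda_nc_n\tau_{n+1}^{3/2}$. Counting only
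$\Gamma_{n+1}$ and $\Gamma_n$, we obtain
\begin{align*}
 \int_0^{t/2}\!\!\int_0^1F(s,y)\,\d y\,\d s
 &\ge\lambda_nc_n\tau_{n+1}^{3/2}
 +\tfrac43c_n\big[(t/2)^{3/2}-\tau_{n+1}^{3/2}\big]\\
 &\ge\tfrac13c_n\big(t^{3/2}+\lambda_n\tau_{n+1}^{3/2}\big).
\end{align*}
Therefore
$\cL_F(t,x)\ge\frac13\eta c_n\big(t+\lambda_n\tau_{n+1}^{3/2}t^{-1/2}\big)$.
The expression in parentheses is at least $t$. It is also at least
$\lambda_n^{2/3}\tau_{n+1}$, since its second term is that large whenever its
first term is not. Hence
\[
 \cL_F(t,x)\ge\tfrac16\eta c_n\big(t+\lambda_n^{2/3}\tau_{n+1}\big)
 \ge2t+2\delta_n ,
\]
and \eqref{large} follows from \eqref{U}.

By \eqref{large}, $b(V)=c_n=F$ on $\Gamma_n$. Elsewhere $F=0\le b(V)$. So
\eqref{sub} holds, and Step 2 yields a solution $u^+\ge V$. On every $\Gamma_n$,
\[
 u^+\ge a_n+2\delta_n>a_n+\delta_n\ge u^- .
\]
Since $s_n\to0$, the two solutions differ at arbitrarily small times. \qed

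\end{document}
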